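# Groupoid classification for algebraic actions on torsion-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the étale groupoid of an exact algebraic action on a torsion-free Abelian group of finite rank determines the globalization of the action up to finite index, whatever the acting monoid. We also give a necessary and sufficient condition for two such groupoids to be isomorphic. For Abelian monoids, we strengthen the rigidity theorem of Bruce and Li from mutual embeddability to isomorphism and remove its rank hypothesis. As applications, we classify the groupoids of integer matrices and of orders in arbitrary finite-dimensional rational algebras.

## 1. Introduction

This paper treats the isomorphism problem for the groupoids that Bruce and Li attach to algebraic actions [BL1, BL2]. Two special cases show what form the answer takes.

Let $R$ be a non-zero unital ring whose additive group is free of finite rank. Let $\mathcal G_R$ be the groupoid of the multiplication action of its left regular elements on $R$.

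**Theorem** (Corollary 5.1). *We have $\mathcal G_{R_1}\cong\mathcal G_{R_2}$ if and only if the algebras $\mathbb Q\otimes R_1$ and $\mathbb Q\otimes R_2$ are isomorphic.*

The "only if" part was known for commutative and for semisimple algebras [BL2, Theorem 5.5, Corollary 5.20].

Next, let $a\in \mathrm M_n(\mathbb Z)$ with $|\det a|>1$, and let $\mathcal G_a$ be the groupoid of the action of the powers of $a$ on $\mathbb Z^n$.

**Theorem** (Corollary 4.1). *We have $\mathcal G_a\cong\mathcal G_b$ if and only if $a$ and $b$ are shift equivalent over $\mathbb Z$ by a matrix $u$ with $|\det u|\equiv1$ modulo $|\det a|-1$.*

### Context

A minimal effective étale groupoid over the Cantor set can be recovered from its Cartan pair [Ren] and from its topological full group [Mat]. A classification of groupoids therefore classifies these objects too.

The first general rigidity theorems for groupoids of algebraic actions are in [BL2]. Bruce and Takeishi have since used them to compute outer automorphism groups of topological full groups [BT].

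The main theorem of [BL2] concerns Abelian monoids acting on torsion-free groups of finite rank, with $1-\sigma_s$ injective for some $s$. It says that if two such actions have isomorphic groupoids, then their globalizations embed rationally into each other. Isomorphism is obtained there under an additional strong faithfulness condition, and for special classes. The results of [BL2] for non-Abelian monoids either restrict the 2-generated subgroups of the acting group or require a scalar in the monoid together with further conditions. For a single expanding map there is earlier work of Nekrashevych [Nek]; see Remark 4.3.

### Algebraic actions

Let $\sigma\colon S\curvearrowright A$ be a faithful action of a monoid on a torsion-free Abelian group, by injective endomorphisms with finite cokernel, not all surjective. Put $V=\mathbb Q\otimes A$.

The *globalization* consists of the group $\mathscr S\le \mathrm{GL}(V)$ generated by $S$ and the module $\mathscr A=\sum_{\gamma\in\mathscr S}\gamma A$. The subgroups $\gamma A$ generate a group topology on $\mathscr A$, and $\sigma$ is *exact* if this topology is Hausdorff. The groupoid $\mathcal G_\sigma$ is that of the partial action of $\mathscr A\rtimes\mathscr S$ on the completion $\overline A$. It is effective exactly when $\sigma$ is exact. We put
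$$q_\sigma=\gcd\{[A:\sigma_sA]-1: s\in S\}.$$
For a second such action $\tau\colon T\curvearrowright B$ we write $W,\mathscr T,\mathscr B$.

### Results

The first theorem places no condition on the monoids.

**Theorem A** (see Corollary 3.10). *Suppose that $\sigma$ is exact and $A$ has finite rank. If $\mathcal G_\sigma\cong\mathcal G_\tau$, then there is a linear isomorphism $\ell\colon V\to W$ with $\ell\mathscr S\ell^{-1}=\mathscr T$, such that $\ell A$ is commensurable with $B$ and $\ell\mathscr A$ with $\mathscr B$.*

For Abelian monoids, neither exactness nor finite rank is needed.

**Theorem B** (see Theorem 3.4). *Suppose that $S$ and $T$ are Abelian, that $S$ fixes no non-zero element of $A$, and that $T$ fixes no non-zero element of $B$. If $\mathcal G_\sigma\cong\mathcal G_\tau$, then there is a linear isomorphism $\ell\colon V\to W$ with $\ell\mathscr S\ell^{-1}=\mathscr T$.*

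This has weaker hypotheses than the main theorem of [BL2] and a strictly stronger conclusion (Example 4.4).

The complete invariant involves a quadratic term and a congruence.

**Theorem C** (see Theorem 3.9). *Suppose that $\sigma$ is exact and $A$ has finite rank. Then $\mathcal G_\sigma\cong\mathcal G_\tau$ if and only if there exist*

1. *a linear isomorphism $\ell\colon V\to W$ with $\ell\mathscr S\ell^{-1}=\mathscr T$,*
2. *an $\mathscr S$-equivariant commutative bilinear product $*$ on $V$ whose triple products vanish,*
3. *an open subgroup $C\le A$ such that $v\mapsto v+a*v$ lies in $\mathscr S$ for all $a\in C$,*

*such that $D=\{\ell(a+\frac12a*a):a\in C\}$ is an open subgroup of $B$ and $[A:C]\equiv[B:D] \pmod{q_\sigma}$.*

Both the congruence and the quadratic term are needed (Examples 4.2 and 4.5). Theorem A fails without exactness, and Theorem B fails if fixed vectors or non-Abelian monoids are allowed (Example 4.6). A dynamical form of the classification nevertheless holds for every action on $\mathbb Z^n$.

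**Theorem D** (see Theorem 3.7). *Suppose that $A$ is finitely generated. If $\mathcal G_\sigma\cong\mathcal G_\tau$, then there are open submodules $\mathscr A_1\le\mathscr A$ and $\mathscr B_1\le\mathscr B$ such that the actions $\mathscr A_1\rtimes\mathscr S\curvearrowright\overline{\mathscr A_1}$ and $\mathscr B_1\rtimes\mathscr T\curvearrowright\overline{\mathscr B_1}$ are conjugate. The converse holds if the conjugacy satisfies a congruence modulo $q_\sigma$.*

We do not know whether $\ell\mathscr S\ell^{-1}=\mathscr T$ can be achieved for exact actions of non-Abelian monoids in infinite rank.

As in [CM] and [BL2], the proofs start from the fact that the cocycle of an isomorphism is a homomorphism on small translations. The new step is Lemma 3.3. It plays the translations of the two actions against each other and shows that, in finite rank, this homomorphism is always virtually unipotent.

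The correspondence between regular Abelian affine groups and commutative rings is due to Caranti, Dalla Volta and Sala [CDS]. Rings with vanishing triple products describe normal regular subgroups in [CD]. The congruence records the class of the unit space in zeroth homology, as in [Mat]; see [BKT] for homology computations for algebraic actions.

## 2. Preliminaries

### 2.1. Standing assumptions

All actions are as in the introduction. We regard $S$ as a submonoid of $\mathrm{GL}(V)$ and put $\nu(s)=[A:sA]$, so that $\nu(st)=\nu(s)\nu(t)$. This is the setting of [BL2, §2.1] for torsion-free globalizations. Indeed, such a globalization lies in $V$ by [BL2, Lemma 3.21], and condition (JF) there says that $\mathscr S$ acts faithfully on $V$.

The *constructible* subgroups are those obtained from $A$ by the operations $C\mapsto sC$ and $C\mapsto A\cap s^{-1}C$, for $s\in S$. They are closed under finite intersections [BL1, Proposition 3.9], and they are cofinal among the finite intersections of the groups $\gamma A$. We have $[A:sC]=\nu(s)[A:C]$, and $A/(A\cap s^{-1}C)$ embeds in $A/C$. So the index of each constructible subgroup divides some $\nu(s)$.

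A subgroup of $\mathscr A$ is *open* if it contains a constructible subgroup. The Hausdorff completion $\overline{\mathscr A}$ is locally compact and non-compact, and $\overline A$ is a compact open subgroup. We use the same symbol for an element of $\mathscr A$ and its image in $\overline{\mathscr A}$, even when this map is not injective. Put
$$\mathcal H_\sigma=(\mathscr A\rtimes\mathscr S)\ltimes\overline{\mathscr A},\qquad \mathcal G_\sigma=\mathcal H_\sigma|_{\overline A}=\{(g,x): x,gx\in\overline A\}.$$

We view $\mathscr A\rtimes\mathscr S$ as a group of affine maps of $V$. We write $t_v$ for translation by $v$, and $\dot g$ for the linear part of an affine map $g$.

The phrase "for $k\gg0$" means "for all positive multiples $k$ of some positive integer". If $v\in V$ and $C$ is open, then $kv\in C$ for $k\gg0$.

### 2.2. Further properties

By [BL1, Theorem 4.14], $\sigma$ is exact if and only if $\mathcal G_\sigma$ is effective. So exactness is an invariant of the groupoid. We also use the following conditions.

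- **(FO)** Either $A$ is finitely generated, or $A$ has finite rank and no non-zero vector of $V$ has a finite $\mathscr S$-orbit.
- **(U)** $\mathscr T$ has no non-trivial normal subgroup consisting of unipotent maps.
- **(Ab)** $S$ and $T$ are Abelian, $S$ fixes no non-zero vector of $V$, and $T$ fixes no non-zero vector of $W$.

Exact actions of finite rank satisfy (FO), because a non-zero multiple of any finite orbit lies in $\bigcap_\gamma\gamma A$.

### 2.3. Comparison of compact open sets

Let $\mu$ be the Haar measure on $\overline{\mathscr A}$ with $\mu(\overline A)=1$, and put $R_\sigma=\mathbb Z[1/\nu(s):s\in S]$. We write $\equiv$ for congruence modulo $q_\sigma R_\sigma$. Since $q_\sigma$ is coprime to every $\nu(s)$, on integers this is congruence modulo $q_\sigma$.

Two compact open sets are *equivalent* if they are the source and range of a compact open bisection of $\mathcal H_\sigma$.

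**Lemma 2.1.** *Non-empty compact open sets $U,U'\subseteq\overline{\mathscr A}$ are equivalent if and only if $\mu(U)\equiv\mu(U')$.*

*Proof.* Each compact open set is a finite union of cosets of $\overline C$, for all sufficiently small constructible $C$. Hence the measures of non-empty compact open sets are exactly the positive elements of $R_\sigma$. Moreover, sets of equal measure are equivalent by translations, and each set has compact open subsets of every smaller positive measure in $R_\sigma$.

An element $s\in S$ scales $\mu$ by $\nu(s)^{-1}\equiv1$. This gives necessity.

For sufficiency, write $r\sim r'$ if sets of measures $r$ and $r'$ are equivalent. Let $0<t<r$ in $R_\sigma$. Remove a piece of measure $t$ from a set of measure $r$, and replace it by a translate of its preimage under $s$ that is disjoint from the rest. This gives $r\sim r+(\nu(s)-1)t$.

Every positive $t\in R_\sigma$ is an integer multiple of arbitrarily small elements of $R_\sigma$. By iteration, the relation therefore holds for all such $t$. Finally, if $r\equiv r'$, then $r-r'$ is a finite sum of terms $\pm(\nu(s)-1)t$ with $t>0$. Moving the negative terms to the other side gives $r\sim r'$. ∎

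**Lemma 2.2.** *Let $U\subseteq\overline{\mathscr A}$ be compact open, and let $D\le B$ be an open subgroup.*

1. *If $\mathcal H_\sigma|_U\cong\mathcal G_\tau|_{\overline D}$ and $[B:D]\,\mu(U)\equiv1$, then $\mathcal G_\sigma\cong\mathcal G_\tau$.*
2. *If $U\subseteq\overline A$ and an isomorphism $\mathcal G_\sigma\to\mathcal G_\tau$ maps $U$ onto $\overline D$, then $[B:D]\,\mu(U)\equiv1$.*

*Proof.* Put $j=[B:D]$, and let $\mathcal R_j$ be the full equivalence relation on $j$ points. The cosets of $\overline D$ give $\mathcal G_\tau\cong\mathcal G_\tau|_{\overline D}\times\mathcal R_j$.

For (1), let $U'$ be a union of $j$ disjoint translates of $U$. By Lemma 2.1, $U'$ is equivalent to $\overline A$. So $\mathcal G_\sigma\cong\mathcal H_\sigma|_{U'}\cong\mathcal H_\sigma|_U\times\mathcal R_j\cong\mathcal G_\tau$.

For (2), the preimages of the cosets of $\overline D$ partition $\overline A$ into $j$ sets equivalent to $U$. Now apply Lemma 2.1. ∎

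## 3. From cocycles to isomorphisms

Let $\Phi\colon\mathcal G_\sigma\to\mathcal G_\tau$ be an isomorphism of topological groupoids. Write
$$\Phi(g,x)=(c(g,x),\phi(x)),\qquad \Phi^{-1}(h,y)=(d(h,y),\phi^{-1}(y)).$$
Then $c$ is locally constant, and
$$c(gg',x)=c(g,g'x)\,c(g',x),\qquad \phi(gx)=c(g,x)\phi(x),\qquad d(c(g,x),\phi(x))=g.$$
We abbreviate $c_x(a)=c(t_a,x)$ and $d_y(b)=d(t_b,y)$. Objects constructed from $d$ in place of $c$ carry a prime.

### 3.1. Commutation relations

The first lemma is [BL2, Lemmas 3.2 and 3.4]; see also [CM]. We include its short proof.

**Lemma 3.1.** *Let $L\le V$ be finitely generated. There are an open subgroup $C\le A$ and $k_0\geq1$ with $k_0L\subseteq C$ such that, for every $x\in\overline A$, the restriction of $c_x$ to $k_0L$ is an injective homomorphism depending only on $x+\overline C$.*

*Proof.* We may assume $L\subseteq A$. By compactness, choose $C$ such that $x\mapsto c_x(a)$ is constant on cosets of $\overline C$, for all $a$ in a finite symmetric generating set of $L$. The identity $c_x(a+a')=c_{x+a'}(a)c_x(a')$ extends this to all $a\in L$. It also shows that $c_x$ is a homomorphism on $L\cap C$. This homomorphism is injective because $\Phi$ is. Take $k_0=[A:C]$. ∎

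**Lemma 3.2.** *Let $(g,x)\in\mathcal G_\sigma$, $h=c(g,x)$ and $v\in V$. Then $c_{gx}(k\dot gv)=h\,c_x(kv)\,h^{-1}$ for $k\gg0$.*

*Proof.* For $k\gg0$ we have $c(g,x+kv)=h$. Apply the cocycle identity to $gt_{kv}=t_{k\dot gv}\,g$ at $x$. ∎

**Lemma 3.3.** *Let $x\in\overline A$, $v,v'\in V$ and $w\in W$. Then*
$$(\dot c_x(kv')-1)(\dot c_x(kv)-1)\,w=0\qquad\text{for }k\gg0 .$$

*Proof.* Let $C$ be given by Lemma 3.1 for $L=\mathbb Zv+\mathbb Zv'$. Replacing $w$ by a non-zero multiple, we may assume that $w\in B$ and $\phi(x)+w\in\phi(x+\overline C)$. Put $g=d_{\phi(x)}(w)$. Then $c(g,x)=t_w$ and $gx\in x+\overline C$.

For $k\gg0$, put $h=c_x(kv)$ and $h'=c_x(kv')=c_{gx}(kv')$. By Lemma 3.1 at $x$, the map $h'$ commutes with $h$. By Lemma 3.1 at $gx$, it commutes with $c_{gx}(k\dot gv)$, which equals $t_wht_w^{-1}$ by Lemma 3.2. Hence $h'$ commutes with
$$t_wht_w^{-1}h^{-1}=t_{w-\dot hw}.$$
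This means that $\dot h'$ fixes $w-\dot hw$. ∎

### 3.2. Abelian monoids

In this subsection the ranks are arbitrary.

**Theorem 3.4.** *Assume (Ab). There are linear isomorphisms $\ell_x\colon V\to W$, for $x\in\overline A$, such that $\ell_x\mathscr S\ell_x^{-1}=\mathscr T$ and, for all $v\in V$ and $w\in W$,*
$$c_x(kv)\,w=w+k\ell_xv\qquad\text{for }k\gg0. \tag{3.1}$$

*Proof.* Put $V_1=\sum_{\gamma\in\mathscr S}(\gamma-1)V$, and define $W_1$ likewise.

*Step 1: if $v\in V_1$, then $c_x(kv)$ is a translation for $k\gg0$.* For $x=0$, Lemma 3.2 shows that $c_0(kv)$ is a product of commutators. Its linear part is trivial because $\mathscr T$ is Abelian. For general $x$, Lemma 3.1 allows us to replace $x$ by a nearby $a\in A$. Lemma 3.2 then shows that $c_a(kv)$ is conjugate to $c_0(kv)$.

*Step 2: for all $v$ and $w$, we have $\dot c_x(kv)w=w$ for $k\gg0$.* First let $w\in W_1$. By Step 1 for $d$, there is $v'\in V$ with $d_{\phi(x)}(kw)=t_{kv'}$ for $k\gg0$. Thus $t_{kw}=c_x(kv')$. This commutes with $c_x(kv)$, which proves the claim on $W_1$.

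For general $w$, use Lemmas 3.1 and 3.3 to choose $k_0$ such that $\lambda=\dot c_x(k_0v)$ satisfies $\dot c_x(jk_0v)=\lambda^j$ for all $j\geq1$ and $(\lambda-1)^2w=0$. Put $z=(\lambda-1)w$, so that $\lambda^jw=w+jz$. For each $\eta\in\mathscr T$, some $\lambda^j$ with $j\geq1$ fixes $(\eta-1)w\in W_1$. Hence $j(\eta-1)z=0$. So $z$ is fixed by $\mathscr T$, and $z=0$.

*Step 3: construction of $\ell_x$.* Put $h=c_x(k_0v)$, with $k_0$ as in Lemma 3.1. By Step 2, some $\dot h^j$ with $j\ge1$ fixes $h0$. Then
$$h^j0=(1+\dot h+\dots+\dot h^{j-1})\,h0$$
is fixed by $\dot h$, so $h^{ij}0=i\,h^j0$ for all $i\geq1$. Thus there is a unique vector $\ell_xv$ with $c_x(kv)0=k\ell_xv$ for $k\gg0$. Step 2 now gives (3.1).

By (3.1) and Lemma 3.1, $\ell_x$ is linear and $x\mapsto\ell_xv$ is locally constant for each $v$. Evaluating Lemma 3.2 at the vector $c(g,x)0$ gives
$$\ell_{gx}\,\dot g=\dot c(g,x)\,\ell_x. \tag{3.2}$$

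*Step 4: $\ell_x$ is invertible.* Put $e_x=\ell'_{\phi(x)}\ell_x$. By Step 1, $e_x$ is the identity on $V_1$. By (3.2) and its analogue for $d$, we have $e_{gx}\dot g=\dot ge_x$. In particular, $e_0$ commutes with $\mathscr S$. Hence
$$(\gamma-1)(e_0-1)v=(e_0-1)(\gamma-1)v=0\qquad(\gamma\in\mathscr S,\ v\in V),$$
so $e_0=1$. Then $e_a=1$ for all $a\in A$. As $x\mapsto e_xv$ is locally constant, $e_x=1$ for all $x$. By symmetry, $\ell_x\ell'_{\phi(x)}=1$.

*Step 5: conjugacy of the groups.* Let $\gamma\in\mathscr S$ and $\lambda=\dot c(\gamma,0)$. By (3.2), $\ell_0\gamma=\lambda\ell_0$, and $\ell_a=\dot c_0(a)\ell_0$ for $a\in A$. Since $\mathscr T$ is Abelian, $\ell_a\gamma=\lambda\ell_a$. By local constancy, $\ell_x\gamma=\lambda\ell_x$ for all $x$. So $\ell_x\mathscr S\ell_x^{-1}\subseteq\mathscr T$. The same argument for $\ell'_{\phi(x)}=\ell_x^{-1}$ gives the reverse inclusion. ∎

### 3.3. The additive homomorphism

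We now allow arbitrary monoids. Suppose first that $W$ is finite-dimensional, and view affine maps of $W$ as elements of $\mathrm{GL}(W\oplus\mathbb Q)$. Lemma 3.3, applied to a basis of $W$, shows that $c_x(kv)$ is unipotent for $k\gg0$. By Lemma 3.1,
$$r_x(v)=\frac1k\log c_x(kv)=\begin{pmatrix}n_x(v)&\ell_xv\\0&0\end{pmatrix}\qquad(k\gg0)$$
defines an injective linear map $r_x$ whose values commute. In particular, $V$ is finite-dimensional. By symmetry, *$A$ has finite rank if and only if $B$ does*. We assume finite rank for the rest of §3.

Lemma 3.3 and commutativity give
$$n_x(v)n_x(v')=0,\qquad n_x(v)\ell_xv'=n_x(v')\ell_xv.$$
So $\rho_x(v)=\exp r_x(v)$ defines an injective homomorphism from $V$ to the affine group of $W$, with
$$\rho_x(v)w=w+n_x(v)w+\ell_xv+\tfrac12n_x(v)\ell_xv. \tag{3.3}$$
We have $\rho_x(kv)=c_x(kv)$ for $k\gg0$.

Apply Lemma 3.1 to the group generated by a basis of $V$. It shows that $x\mapsto\rho_x$ is locally constant, and the same holds for $y\mapsto\rho'_y$. We may therefore choose an open subgroup $C_0\le A$, and a finitely generated subgroup $L_0\le C_0$ spanning $V$, with these properties:

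- $\rho=\rho_x$ and $\rho'=\rho'_{\phi(x)}$ are independent of $x\in\overline{C_0}$;
- $c_x(a)=\rho(a)$ for $a\in L_0$ and $x\in\overline{C_0}$.

We drop the subscripts on $r,n,\ell$ as well. By Lemma 3.2 for $c$ and for $d$, whenever $x,gx\in\overline{C_0}$ and $h=c(g,x)$, we have
$$h\rho(v)h^{-1}=\rho(\dot gv),\qquad g\rho'(w)g^{-1}=\rho'(\dot hw). \tag{3.4}$$

**Lemma 3.5.** *For $a\in C_0$ and $x\in\overline{C_0}$, we have $c_x(a)\in\rho(V)$.*

*Proof.* Take logarithms in the second identity of (3.4), with $g=t_a$. This gives
$$r'\big((\dot c_x(a)-1)w\big)=\begin{pmatrix}0&-n'(w)a\\0&0\end{pmatrix}.$$
Since $r'$ is injective, $a\mapsto\dot c_x(a)-1$ is additive on $C_0$. It agrees with $n$ on $L_0$, hence on $C_0$. Therefore $c_x(a)\rho(a)^{-1}$ is a translation $t_z$. By (3.4), $t_z$ commutes with $\rho(V)$.

Fix $k\gg0$ and put $g=d_{\phi(0)}(kz)$. Then $c(g,0)=t_{kz}$ and $g0\in\overline{C_0}$. So (3.4) gives $\dot g=1$, say $g=t_v$. For $j\gg0$ we get $\rho(jv)=c_0(jv)=t_{jkz}$. Taking logarithms gives $t_z=\rho(v/k)$. ∎

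**Proposition 3.6.** *Assume (FO). There is an open subgroup $C_1\le C_0$ such that $c_x(a)=\rho(a)$ for all $a\in C_1$ and $x\in\overline{C_1}$.*

*Proof.* By Lemma 3.5, we can write $c_x(a)=\rho(a+\beta(a,x))$ for $a\in C_0$ and $x\in\overline{C_0}$. The function $\beta$ is locally constant in $x$, vanishes for $a\in L_0$, and satisfies
$$\beta(a+a',x)=\beta(a,x+a')+\beta(a',x). \tag{3.5}$$
Put $f(a)=\beta(a,0)$. By (3.5), $f$ is constant on cosets of $L_0$.

It suffices to find a subgroup $E$ with $L_0\le E\le C_0$ such that $f(E)=0$ and $\overline E$ is open. Indeed, (3.5) then gives $\beta(e,x)=0$ for $e,x\in E$, and hence for $e\in E$ and $x\in\overline E$. Let $C_1$ be the preimage of $\overline E$ in $A$. For $a\in C_1$ and $x\in\overline E$, expanding $\beta(a+e,x)$ in both orders gives $\beta(a,x+e)=\beta(a,x)$. So $\beta(a,\cdot)$ is constant on $\overline E=\overline{C_1}$, and $f$ is additive on $C_1$. As $C_1/L_0$ is a torsion group, $f$ vanishes on $C_1$.

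If $A$ is finitely generated, take $E=L_0$. From now on, assume that no non-zero vector has a finite $\mathscr S$-orbit.

For a finite symmetric set $F\subseteq\mathscr S$, let $V_F$ be the space of vectors with finite $\langle F\rangle$-orbit. Choose $F$ with $\dim V_F$ minimal. Then $V_{F'}=V_F$ for all $F'\supseteq F$. So every finitely generated subgroup of $\mathscr S$ preserves $V_F$ and acts on it through a finite group. By Minkowski's theorem, finite subgroups of $\mathrm{GL}(V_F)$ have bounded order. Hence $\mathscr S$ acts on $V_F$ through a finite group, and $V_F=0$.

For $\gamma\in F$, choose an open subgroup $C_\gamma\le C_0\cap\gamma^{-1}C_0$ such that $c(\gamma,\cdot)$ is constant on $\overline{C_\gamma}$. For $a\in C_\gamma$ we have $c_0(\gamma a)=c(\gamma,0)c_0(a)c(\gamma,0)^{-1}$. So (3.4) gives
$$f(\gamma a)=\gamma f(a)\qquad(a\in C_\gamma).$$

Choose $N\geq1$ with $NC_0\subseteq C_\gamma$ and $N\gamma L_0\subseteq L_0$ for all $\gamma\in F$. For $m$ coprime to $N$, put $E_m=C_0\cap m^{-1}L_0$. The set $f(E_m)$ is finite, because $E_m/L_0$ is finite.

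Choose $k\equiv1\pmod m$ divisible by $N$. If $a\in E_m$ and $\gamma\in F$, then $ka\in a+L_0$, $ka\in C_\gamma$ and $\gamma ka\in E_m$. Therefore
$$\gamma f(a)=\gamma f(ka)=f(\gamma ka)\in f(E_m).$$
So $f(E_m)$ is a finite $\langle F\rangle$-invariant set. It follows that $f(E_m)\subseteq V_F=0$.

Let $E$ be the union of the groups $E_m$. Then $C_0/E$ is isomorphic to a subgroup of $\bigoplus_{p\mid N}(\mathbb Q_p/\mathbb Z_p)^{\dim V}$. It is therefore the direct sum of a divisible group and a finite group. Its image in the profinite group $\overline{C_0}/\overline E$ is thus finite, as well as dense. Hence $\overline E$ is open. ∎

### 3.4. Conjugacy

Assume (FO). Put $\mathscr A_1=\sum_\gamma\gamma C_1$ and $G_1=\mathscr A_1\rtimes\mathscr S$. By (3.4), the formula
$$\Theta(t_v\gamma)=\rho(v)\,c(\gamma,0)$$
defines a homomorphism on $V\rtimes\mathscr S$. It is injective, since $\Theta(g)=1$ forces $\dot g=1$ by (3.4), and $\rho$ is injective. As $C_1$ and $\mathscr S$ generate $G_1$, we have $\Theta(G_1)\subseteq\mathscr B\rtimes\mathscr T$. We claim that
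$$x,gx\in\overline{C_1}\quad\Longrightarrow\quad g\in G_1\ \text{ and }\ c(g,x)=\Theta(g). \tag{3.6}$$
By local constancy, we may assume $x=a\in C_1$. Then $a'=ga\in C_1$ and $g=t_{a'}\dot g\,t_{-a}$. So
$$c(g,a)=c_0(a')\,c(\dot g,0)\,c_0(a)^{-1}=\Theta(g).$$

For $b\in B$, composing $\Phi$ with the automorphism $(h,y)\mapsto(t_bht_b^{-1},y+b)$ conjugates $c$, $\rho$ and $\Theta$ by $t_b$. It preserves (3.6). Since $B$ is dense in $\overline B$, we may and do assume that
$$\phi(x_*)=0\quad\text{for some }x_*\in\overline{C_1}.$$
From now on, $n$ and $\ell$ refer to this normalized $\rho$.

By (3.6) and surjectivity of $\Phi$, each $\lambda\in\mathscr T$ equals $\Theta(g)$ for some $g\in G_1$ fixing $x_*$. Likewise, $t_b\in\Theta(G_1)$ for every $b\in B$ lying in $\phi(\overline{C_1})$. Hence
$$\Theta(G_1)=\mathscr B_1\rtimes\mathscr T \tag{3.7}$$
for an open submodule $\mathscr B_1\le\mathscr B$ with $\phi(\overline{C_1})\subseteq\overline{\mathscr B_1}$.

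**Theorem 3.7.** *Assume (FO). Then $\mathcal G_\sigma\cong\mathcal G_\tau$ if and only if there are open submodules $\mathscr A_1\le\mathscr A$ and $\mathscr B_1\le\mathscr B$, an isomorphism $\Theta\colon\mathscr A_1\rtimes\mathscr S\to\mathscr B_1\rtimes\mathscr T$, and a $\Theta$-equivariant homeomorphism $\psi\colon\overline{\mathscr A_1}\to\overline{\mathscr B_1}$ such that*
$$[B:D]\,\mu(\psi^{-1}\overline D)\equiv1$$
*for some open subgroup $D\le B\cap\mathscr B_1$.*

*Proof.* Given $\Phi$, define $\psi(gx)=\Theta(g)\phi(x)$ for $g\in G_1$ and $x\in\overline{C_1}$. By (3.6), this is a well-defined equivariant local homeomorphism on $\overline{\mathscr A_1}$.

Suppose that $\Theta(g)\phi(x)=\phi(x')$ with $x,x'\in\overline{C_1}$. By surjectivity of $\Phi$ and (3.6), we have $\Theta(g)=\Theta(g')$ for some $g'$ with $g'x=x'$. Then $g=g'$, so $\psi$ is injective. Its image is a non-empty open $\mathscr B_1$-invariant subset of $\overline{\mathscr B_1}$, so $\psi$ is onto. Finally, choose $D$ with $\overline D\subseteq\phi(\overline{C_1})$ and apply Lemma 2.2(2).

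Conversely, an element of $\mathscr A\rtimes\mathscr S$ that maps a point of $\overline{\mathscr A_1}$ into $\overline{\mathscr A_1}$ lies in $\mathscr A_1\rtimes\mathscr S$. The same holds for $\tau$. So $(\Theta,\psi)$ gives $\mathcal H_\sigma|_{\psi^{-1}\overline D}\cong\mathcal G_\tau|_{\overline D}$, and Lemma 2.2(1) applies. ∎

### 3.5. Conclusion: The classification theorem

**Definition 3.8.** A *quadratic equivalence* from $\sigma$ to $\tau$ is a triple $(\ell,*,C)$ such that:

1. $\ell\colon V\to W$ is a linear isomorphism with $\ell\mathscr S\ell^{-1}=\mathscr T$;
2. $*\colon V\times V\to V$ is symmetric and bilinear, $u*(v*w)=0$, and $\gamma(u*v)=\gamma u*\gamma v$ for all $\gamma\in\mathscr S$;
3. $C\le A$ is an open subgroup, and $v\mapsto v+a*v$ belongs to $\mathscr S$ for every $a\in C$;
4. $D=\{\ell(a+\frac12a*a):a\in C\}$ is an open subgroup of $B$.

It is *linear* if $*=0$, and *balanced* if $[A:C]\equiv[B:D]$.

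For a product as in (2), the map $P(v)=v+\frac12v*v$ is a bijection with inverse $v\mapsto v-\frac12v*v$. Direct computation gives
$$\begin{aligned}P(u+v)&=P(u)+P(v)+u*v,\\ P(u)+P(v)&=P(u+v-u*v),\\ -P(u)&=P(-u-u*u).\end{aligned}\tag{3.8}$$
So for a subgroup $C\le V$, the set $P(C)$ is a subgroup if and only if $C*C\subseteq C$.

**Theorem 3.9.** *Assume (FO), and assume that $\sigma$ is exact, or that (U) or (Ab) holds. Then $\mathcal G_\sigma\cong\mathcal G_\tau$ if and only if there is a balanced quadratic equivalence from $\sigma$ to $\tau$. Under (U) or (Ab), it can be chosen linear.*

*Proof.* **Necessity.** We keep the notation and normalization of §3.4.

*Step 1: $\ell$ is bijective, and $n=0$ under (U) or (Ab).* Under (Ab), both claims follow from Theorem 3.4.

Assume (U). By (3.7), $\{1+n(a):a\in\mathscr A_1\}$ is a normal unipotent subgroup of $\mathscr T$. So $n=0$ and $\Theta(t_a)=t_{\ell a}$. Since $\mathscr A_1$ is its own centralizer in $G_1$, we get $\ell\mathscr A_1=\mathscr B_1$. Hence $\ell$ is bijective.

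Assume that $\sigma$ is exact. If $\ell v=0$, then $\rho(kv)0=0$ by (3.3). So $\phi(x_*+kv)=\phi(x_*)$ for $k\gg0$. Thus $kv$ vanishes in $\overline A$, and exactness gives $v=0$. Hence $\dim V\le\dim W$. As $\tau$ is exact too, the same argument for $\Phi^{-1}$ gives the reverse inequality.

We now identify $W$ with $V$ through $\ell$, and put $u*v=n(u)v$. By §3.3, this product is symmetric and its triple products vanish. By (3.3),
$$\rho(u)=t_{P(u)}(1+n(u)),\qquad \rho(u)0=P(u).$$
In particular, $P(a)\in\mathscr B$ and $1+n(a)\in\mathscr T$ for all $a\in\mathscr A_1$.

*Step 2: $\mathscr T\subseteq\mathscr S$, and $\mathscr T$ preserves $*$.* Let $\lambda\in\mathscr T$, and write $\lambda=\Theta(g)$ with $g\in G_1$ fixing $x_*$. Evaluating $\lambda\rho(v)\lambda^{-1}=\rho(\dot gv)$ at $0$ gives $\lambda P(v)=P(\dot gv)$. The terms of degree one give $\lambda=\dot g$. The terms of degree two then give $\lambda(v*v)=\lambda v*\lambda v$, and we polarize.

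*Step 3: $\mathscr S\subseteq\mathscr T$.* Let $\gamma\in\mathscr S$, and write $\Theta(\gamma)=t_w\lambda$ with $w\in\mathscr B_1$ and $\lambda\in\mathscr T$. A direct computation gives $t_w\rho(v)t_w^{-1}=\rho(v-w*v)$. Together with Step 2, this yields
$$\gamma=(1-n(w))\lambda.$$
If $n=0$, we are done. Otherwise $\tau$ is exact.

By (3.7), we can write $t_w=\rho(a)c(\gamma_1,0)$ with $a\in\mathscr A_1$ and $\gamma_1\in\mathscr S$. Then
$$c(\gamma_1,0)=\rho(-a)t_w=t_z(1-n(a)),\qquad z=w-a-a*w+\tfrac12a*a\in\mathscr B.$$
This map fixes $y=\phi(0)$. So $z=n(a)y$ in $\overline{\mathscr B}$. Here $n(a)$ acts continuously on $\overline{\mathscr B}$, because $1+n(a)\in\mathscr T$.

For $a'\in\mathscr A_1$, the operator $n(a')n(a)$ vanishes on $\mathscr B$, hence on $\overline{\mathscr B}$. So the element $a'*z$ of $\mathscr B$ vanishes in $\overline{\mathscr B}$. By exactness, $a'*z=0$. Since $\mathscr A_1$ spans $V$, we obtain $n(z)=0$, that is, $n(w)=n(a)$. Thus $\gamma=(1+n(-a))\lambda\in\mathscr T$.

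*Step 4: for every open subgroup $C'\le C_1$,*
$$P(C')=\{b\in B: b\in\phi(x_*+\overline{C'})\}. \tag{3.9}$$
If $a\in C'$, then $\phi(x_*+a)=\rho(a)0=P(a)$. This gives one inclusion.

Conversely, let $b\in B$ satisfy $b=\phi(x)$ with $x\in x_*+\overline{C'}$. By (3.6), $t_b=\Theta(g)$ for some $g\in G_1$ with $gx_*=x$. By Steps 2 and 3, there is $g'\in G_1$ fixing $x_*$ with $\dot g'=\dot g=\Theta(g')$. So $g=t_ag'$ for some $a\in\mathscr A_1$. Then $x=x_*+a$, so $a\in C'$. Finally, $b=t_b0=\rho(a)\dot g0=P(a)$.

*Step 5: choice of $C$.* By (3.9), there are open subgroups $D_1\le B$ and $C_2\le C_1$ with $P(C_2)\subseteq D_1\subseteq P(C_1)$. For $a,a'\in C_2$, we have
$$P(a*a')=a*a'=P(a+a')-P(a)-P(a')\in D_1,$$
so $a*a'\in C_1$.

Let $C$ be the subgroup generated by $C_2$ and $C_2*C_2$. It is open, lies in $C_1$, and satisfies $C*C\subseteq C$. So $D=P(C)$ is a subgroup. By (3.9), it is an open subgroup of $B$, with $\overline D=\phi(x_*+\overline C)$. Thus $(\ell,*,C)$ is a quadratic equivalence. It is balanced by Lemma 2.2(2).

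**Sufficiency.** Let $(\ell,*,C)$ be a balanced quadratic equivalence. Identify $W$ with $V$ through $\ell$, and put $n(u)v=u*v$. Then $P$ commutes with $\mathscr S=\mathscr T$, and (3.8) gives
$$Pt_aP^{-1}=t_{P(a)}(1+n(a)).$$
Let $G$ be the group generated by $\mathscr S$ and the translations by $C$. Let $H$ be generated by $\mathscr T$ and the translations by $D$. Since $1+n(a)\in\mathscr T$ for $a\in C$, we have $PGP^{-1}=H$.

For $g\in G$, the set $C\cap gC$ is empty or a coset of an open subgroup. Every coset in $C$ of a group $\bigcap_{\gamma\in F}\gamma C$, with $F$ finite and $1\in F$, is an intersection of such sets. So these sets generate the Boolean algebra whose Stone space is $\overline C$. The same holds for $D$ and $H$.

We have $P(C\cap gC)=D\cap PgP^{-1}D$. Hence $P$ induces a homeomorphism $\overline P\colon\overline C\to\overline D$. As in (3.6), only elements of $G$ occur in $\mathcal G_\sigma|_{\overline C}$, and only elements of $H$ occur in $\mathcal G_\tau|_{\overline D}$. By density,
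$$(g,x)\mapsto(PgP^{-1},\overline Px)$$
is an isomorphism between these reductions. Lemma 2.2(1) completes the proof. ∎

### 3.6. Consequences

**Corollary 3.10.** *Under the hypotheses of Theorem 3.9, suppose that $\mathcal G_\sigma\cong\mathcal G_\tau$. Then there is a linear isomorphism $\ell\colon V\to W$ with $\ell\mathscr S\ell^{-1}=\mathscr T$, such that $\ell A$ is commensurable with $B$ and $\ell\mathscr A$ with $\mathscr B$.*

*Proof.* Let $(\ell,*,C)$ be a quadratic equivalence. Then $C*C\subseteq C$. The identities $2a=P(a)-P(-a)$ and $2P(a)=2a+a*a$ give $2\ell C\subseteq D$ and $2D\subseteq\ell C$. So there is $m\geq1$ with $m\ell A\subseteq B$ and $mB\subseteq\ell A$.

The same inclusions hold for $\mathscr A$ and $\mathscr B$, because $\ell\mathscr S\ell^{-1}=\mathscr T$. Finally, $M/m^2M$ is finite for every torsion-free group $M$ of finite rank. ∎

In the terminology of [BL2, Remark 3.26], the two globalizations are finitely algebraically equivalent.

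**Remark 3.11.** For exact actions of finite rank, the groupoids are second countable, Hausdorff, minimal and effective, with Cantor unit space. By [Ren] and [Mat, Theorem 3.10], the condition in Theorem 3.9 is then also equivalent to isomorphism of each of the following:

- the Cartan pairs $(C^*_r(\mathcal G_\sigma),C(\overline A))$ and $(C^*_r(\mathcal G_\tau),C(\overline B))$;
- the topological full groups;
- the commutator subgroups of the topological full groups.

## 4. Examples on groups of finite rank

### 4.1. Integer matrices

**Corollary 4.1.** *Let $a\in\mathrm M_n(\mathbb Z)$ and $b\in\mathrm M_m(\mathbb Z)$ with $|\det a|,|\det b|>1$. Then $\mathcal G_a\cong\mathcal G_b$ if and only if $n=m$ and there are $u\in\mathrm M_n(\mathbb Z)$ and $k\geq0$ with*
$$ua=bu,\qquad b^k\mathbb Z^n\subseteq u\mathbb Z^n,\qquad |\det u|\equiv1\pmod{|\det a|-1}.$$

The first two conditions say that $(u,u^{-1}b^k)$ is a shift equivalence over $\mathbb Z$.

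*Proof.* Conditions (FO) and (U) hold, and $q_\sigma=|\det a|-1$. A subgroup of $A=\mathbb Z^n$ is open exactly when it contains some $a^jA$, and likewise for $B=\mathbb Z^m$. So a matrix $u$ as in the statement gives a balanced linear equivalence $(u,0,A)$.

Conversely, let $(\ell,0,C)$ be a balanced linear equivalence. Then $\ell a\ell^{-1}=b^{\pm1}$, and determinants show that the sign is $+$. Choose $j$ with $a^jA\subseteq C$, and put $u=\ell a^j$. This is an integer matrix with $ua=bu$. Its image contains the open subgroup $b^jD$. Moreover,
$$|\det u|=[B:D][C:a^jA]\equiv[A:C][C:a^jA]=|\det a|^j\equiv1.$$
The result now follows from Theorem 3.9. ∎

**Example 4.2.** For $j=1,2$, put
$$a_j=\begin{pmatrix}0&-6\\1&j\end{pmatrix},\qquad b_j=\begin{pmatrix}0&-3\\2&j\end{pmatrix}.$$
The modulus is $5$. The integer solutions of $ua_j=b_ju$ are
$$u=\begin{pmatrix}x&-3y\\y&2x+jy\end{pmatrix},\qquad\det u=2x^2+jxy+3y^2\geq0.$$

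For $j=2$, the choice $(x,y)=(1,0)$ gives a shift equivalence. However, $\det u\equiv2(x+3y)^2\not\equiv1\pmod5$ for all $x,y$. So $\mathcal G_{a_2}\not\cong\mathcal G_{b_2}$.

For $j=1$, the determinant is never $1$, so $a_1$ and $b_1$ are not conjugate over $\mathbb Z$. The choice $(x,y)=(6,1)$ gives $\det u=81$. Modulo $3$, the image of $u$ is the second coordinate axis, which contains the image of $b_1$. So $b_1$ acts nilpotently on the $3$-group $\mathbb Z^2/u\mathbb Z^2$. Hence $\mathcal G_{a_1}\cong\mathcal G_{b_1}$.

Thus groupoid isomorphism lies strictly between conjugacy and shift equivalence over $\mathbb Z$.

**Remark 4.3.** If $a$ is expanding, the topological full group of $\mathcal G_a$ is the group $V_f$ that Nekrashevych attaches to the induced map $f$ of the torus. He relates equivalence of the groupoids to conjugacy of the natural extensions [Nek, Theorem 7.8]. This is the closest precedent for the appearance of shift equivalence in Corollary 4.1.

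The arXiv version of [Nek] also asserts that conjugacy of the natural extensions implies isomorphism of the groups, and that $V_f$ determines $f$ up to conjugacy. The matrices in Example 4.2 are expanding, and the two pairs conflict with these two assertions as stated. Our proofs do not use [Nek].

### 4.2. Sharpness

**Example 4.4** (Mutual embeddability is weaker than isomorphism). Let $e=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $S$ be generated by $2e$ and $e^5$, and $T$ by $2e^2$ and $e^5$, both acting on $\mathbb Z^2$. These actions satisfy the hypotheses of the main theorem of [BL2].

Rational conjugations sending $e$ to $e^2$ and to $e^3$ embed $\mathscr S$ in $\mathscr T$ and $\mathscr T$ in $\mathscr S$, respectively. A conjugation of $\mathscr S$ onto $\mathscr T$ would preserve the subgroup $\langle e^5\rangle$ of unipotent elements, so it would send $e$ to $e^{\pm1}$. But $2e^{\pm1}\notin\mathscr T$. By Theorem 3.4, the groupoids are not isomorphic.

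**Example 4.5** (The quadratic term is needed). Let $R=\mathbb Z[i]$, and put
$$A=R^2,\qquad B=\{(x,z):x\in R,\ z\in\tfrac12x^2+R\}.$$
Let $S=T$ consist of the maps
$$(x,z)\mapsto(tx,\ t^2z+ax),\qquad t\in\{\pm3^j:j\geq0\},\ a\in R.$$
The element $\delta=\mathrm{diag}(3,9)$ satisfies $\delta A\subseteq3A$ and $\delta B\subseteq3B$, so both actions are exact. With $(x,z)*(x',z')=(0,xx')$, the triple $(\mathrm{id},*,A)$ is a balanced quadratic equivalence. Hence $\mathcal G_\sigma\cong\mathcal G_\tau$.

The globalizations are nevertheless not isomorphic. The modules $\mathscr A$ and $\mathscr B$ are described like $A$ and $B$, with $R[\frac13]$ in place of $R$. The involution $\mathrm{diag}(-1,1)$ acts trivially on $\mathscr A/2\mathscr A$.

Every involution in $\mathscr T$ has the form $\iota(x,z)=(-x,z+ax)$ with $a\in R[\frac13]$. If $\iota$ acted trivially on $\mathscr B/2\mathscr B$, then
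$$(1+\iota)(x,\tfrac12x^2)=(0,x^2+ax)$$
would lie in $2\mathscr B$ for all $x\in R$. That is, $x^2+ax\in2R[\frac13]$. The cases $x=1$ and $x=i$ together give $i-1\in2R[\frac13]$, which is false.

Open subgroups of $A$ have $3$-power index, so each contains some $\delta^kA$ and generates the module $\mathscr A$. The same holds for $B$. A linear equivalence would therefore map $\mathscr A$ onto $\mathscr B$, and so none exists. This also shows that commensurability in Theorem A cannot be improved to $\ell\mathscr A=\mathscr B$.

**Example 4.6** (Non-exact actions). Let $M$ be torsion-free and let $K\le\mathrm{Aut}(M)$. The product action of $2^{\mathbb N}\times K$ on $\mathbb Z\oplus M$ has groupoid
$$\mathcal G_{2^{\mathbb N}\curvearrowright\mathbb Z}\times(M\rtimes K).$$
So two semidirect product decompositions of one group give isomorphic groupoids. Consider the group law
$$(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').$$
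The subgroups $M=\{y=0\}$ and $M'=\{x=0\}$ are normal and Abelian. They have complements $K=\{x=z=0\}$ and $K'=\{y=z=0\}$, which act faithfully on them.

(a) Take $x\in\mathbb Z$ and $y,z\in\mathbb Z^2$. We obtain actions of Abelian monoids on $\mathbb Z^4$ and $\mathbb Z^5$ with isomorphic groupoids. So exactness cannot be dropped from Theorem A, and fixed vectors cannot be allowed in Theorem B.

(b) Take $x,y,z\in\mathbb Z[\frac12]$, and adjoin the automorphism $\alpha(x,y,z)=(2x,4y,8z)$ to both complements. For $s=(2,\alpha)$, the map $1-s$ is injective in both actions. The group $\mathscr S$ contains an element with eigenvalues $1,2,8$. Every element of $\mathscr T$ has eigenvalues of the form $2^j,4^k,8^k$. So the first globalization does not even embed rationally in the second. Thus commutativity cannot be dropped from Theorem B, or from the main theorem of [BL2].

## 5. Algebraic actions from rings

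**Corollary 5.1.** *Let $R_1$ and $R_2$ be non-zero unital rings whose additive groups are free of finite rank. Then $\mathcal G_{R_1}\cong\mathcal G_{R_2}$ if and only if $\mathbb Q\otimes R_1\cong\mathbb Q\otimes R_2$ as $\mathbb Q$-algebras.*

*Proof.* Let $R$ be either ring. The acting monoid contains every positive integer $k$. So the action is exact, and every subgroup of finite index is open. The number $q_\sigma$ divides $k^{\operatorname{rk}R}-1$ for all $k$, and taking $k=q_\sigma$ gives $q_\sigma=1$.

The group $\mathscr S$ is the unit group of $\mathbb Q\otimes R$, acting by left multiplication. For each $a\in\mathbb Q\otimes R$, the element $a+k$ is a unit when $k$ is large. So the linear span of $\mathscr S$ is the left regular copy of $\mathbb Q\otimes R$.

If the groupoids are isomorphic, Corollary 3.10 gives a linear isomorphism conjugating the two unit groups. It conjugates their spans, so the algebras are isomorphic.

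Conversely, let $\ell$ be an isomorphism of the algebras. Then $(\ell,0,R_1\cap\ell^{-1}R_2)$ is a linear equivalence, and it is balanced because $q_\sigma=1$. Theorem 3.9 gives $\mathcal G_{R_1}\cong\mathcal G_{R_2}$. ∎

## References

Numbered results of [BL2] and [Nek] refer to the arXiv versions.

[BKT] C. Bruce, Y. Kubota and T. Takeishi, *Groupoid homology and K-theory for algebraic actions from number theory*, arXiv:2407.01952.

[BL1] C. Bruce and X. Li, *Algebraic actions I. C\*-algebras and groupoids*, J. Funct. Anal. 286 (2024); arXiv:2209.05823.

[BL2] C. Bruce and X. Li, *Algebraic actions II. Groupoid rigidity*, Compos. Math. 162 (2026), 1213–1246; arXiv:2301.04459.

[BT] C. Bruce and T. Takeishi, *Every countable group is the outer automorphism group of a topological full group*, arXiv:2612.03189.

[CD] A. Caranti and F. Dalla Volta, *The multiple holomorph of a finitely generated abelian group*, J. Algebra 481 (2017), 327–347.

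[CDS] A. Caranti, F. Dalla Volta and M. Sala, *Abelian regular subgroups of the affine group and radical rings*, Publ. Math. Debrecen 69 (2006), 297–308.

[CM] M. I. Cortez and K. Medynets, *Orbit equivalence rigidity of equicontinuous systems*, J. Lond. Math. Soc. 94 (2016), 545–556.

[Mat] H. Matui, *Topological full groups of one-sided shifts of finite type*, J. Reine Angew. Math. 705 (2015), 35–84.

[Nek] V. Nekrashevych, *Finitely presented groups associated with expanding maps*, arXiv:1312.5654.

[Ren] J. Renault, *Cartan subalgebras in C\*-algebras*, Irish Math. Soc. Bull. 61 (2008), 29–63.
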